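\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title{Interference Alignment without Outage: The Sum Capacity of Every Real Gaussian X-Channel to within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niesen and Maddah-Ali approximated the sum capacity of the real Gaussian X-channel to within a constant gap. Their theorem requires both direct links to be at least as strong as both cross links. It also excludes an outage set of channel gains, and its gap diverges as the measure of this set tends to zero.

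We remove both restrictions and determine the sum capacity of every real two-user X-channel to within one universal constant. The answer is a piecewise linear function of the link strengths minus a penalty, which measures how close the cross ratio of the four gains is to a rational number $r$. The weight of this penalty is set by the best constant $\rho(r)$ in the inequality $H(X+rX')\le\rho(r)H(X+X')$ for independent discrete random variables. This constant cannot be avoided: a channel with cross ratio $r$ has exactly $2\rho(r)/(1+\rho(r))$ degrees-of-freedom. We do not evaluate $\rho(r)$ in closed form, but we estimate the penalty explicitly up to a universal factor. As consequences, we obtain the optimal trade-off between gap and outage measure, and we show that capacity stays within a bounded distance of $\tfrac23\log\SNR$ if and only if the cross ratio is neither rational nor a Liouville number.
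\end{abstract}

\section{Introduction}
\label{sec:intro}

In the X-channel, each of two transmitters has a message for each of two receivers. It is the network in which interference alignment was first shown to increase the degrees-of-freedom \cite{mmk08,js08}. When the terminals have one antenna and the gains are real and constant, alignment has to take place in signal scale, and its success depends on arithmetic properties of the gains. This paper determines that dependence to within a constant number of bits.

\subsection{Background}

Real interference alignment achieves $4/3$ degrees-of-freedom on the X-channel for almost all gains \cite{mgk09,mgmk09}. Huang, Cadambe, and Jafar found the generalized degrees-of-freedom of the symmetric channel \cite{hcj08}. The closest result to ours is the main theorem of Niesen and Maddah-Ali \cite{nm13}. Write the gain from transmitter $k$ to receiver $m$ as $2^{n_{mk}}h_{mk}$, with $n_{mk}$ a nonnegative integer and $h_{mk}\in(1,2]$, and assume that
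\begin{equation}
\label{eq:balanced}
\min\{n_{11},n_{22}\}\ge\max\{n_{12},n_{21}\}.
\end{equation}
They prove that, for all $(h_{mk})$ outside a set of measure $\varepsilon$, the sum capacity $C$ satisfies
\begin{equation}
\label{eq:nm}
D(\bm N)-2\log(c/\varepsilon)\le C\le D(\bm N)+4,
\end{equation}
where $D$ is an explicit function of $\bm N=(n_{mk})$. The behavior of capacity inside the outage set is left as an open question. An approximation of the same type is known for the symmetric $K$-user interference channel \cite{oen12}. Bounds for the X-channel that are tight without an outage set are known in special regimes, such as those in which interference can be treated as noise \cite{hcj08,gsj14,kb15}.

A second line of work concerns the exceptional gains. Etkin and Ordentlich used additive combinatorics to show that rational gains reduce the degrees-of-freedom of the $K$-user interference channel \cite{eo09}. Wu, Shamai, and Verd\'u expressed these degrees-of-freedom through information dimension \cite{wsv15}, and Stotz and B\"olcskei expressed them through entropies of sums of discrete random variables \cite{sb15}. These results are asymptotic in the signal-to-noise ratio ($\SNR$). Over finite fields, the cross ratio of the coefficients is known to govern the X-channel \cite{kj13} and a distributed computation problem \cite{sun26}.

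\subsection{Summary of Results}

\subsubsection{Constant Gap for Every Channel}
We prove that
\begin{equation*}
|C-D(\bm N)+\Delta(\lambda,n)|\le c
\end{equation*}
for every real channel matrix, with $c$ universal (Theorem~\ref{thm:main}). The penalty $\Delta$ depends only on the cross ratio $\lambda$ of the gains and on the strength $n$ of the weakest link.

\subsubsection{Arbitrary Link Strengths}
We extend $D(\bm N)$ to link strengths violating \eqref{eq:balanced}. This requires a new converse, since the outer bounds of \cite{nm13} can be loose there by an unbounded amount (Remark~\ref{rem:loose}).

\subsubsection{Outage and High-$\SNR$ Behavior}
The term $2\log(1/\varepsilon)$ in \eqref{eq:nm} can be replaced by $(\log(1/\varepsilon)-2n/3)^+$, and this is best possible for $\varepsilon\ge2^{-n}$ (Corollary~\ref{cor:outage}). We also find the degrees-of-freedom of every fully connected real X-channel, and decide when they describe capacity up to a bounded error (Corollary~\ref{cor:dof}).

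\subsubsection{Tools}
Our scheme uses the alignment directions of \cite{mgk09} and the split into private, common, and aligned signals of \cite{nm13}. We add two ingredients. First, the aligned signal is divided into at most four layers, whose sizes follow the best rational approximation of $\lambda$ and whose scales are random. Averaging over these scales adapts Kaufman's argument for projections \cite{kaufman68}. Second, a pair of random variables that nearly attains $\rho(r)$ is hashed onto a torus by a common linear map, in the spirit of \cite{km79,ng11}. The converse combines the genie arguments of \cite{etw08,hcj08,nm13} with a version of the inequality defining $\rho(r)$ that tolerates an error in $r$.

\subsection{Organization}

Section~\ref{sec:dilates} introduces $\rho(r)$, and Section~\ref{sec:model} describes the channel. The results are stated in Section~\ref{sec:main} and the main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:foundations} supplies the analysis of the receivers. Section~\ref{sec:conclusion} lists what remains open, and the appendices contain the deferred proofs.

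\section{Entropy of Dilated Sums}
\label{sec:dilates}

All logarithms are binary. Let $\cQ$ be the set of nonzero rationals in $[-1,1]$. We write $r\in\cQ$ as $p/q$ in lowest terms with $q\ge1$, and we put $h(r)\triangleq\log(2q)$. Define
\begin{equation}
\label{eq:rho}
\rho(r)\triangleq\sup\frac{H(qX+pX')}{H(X+X')},
\end{equation}
where $X$ and $X'$ range over independent, finitely supported, integer random variables that are not both constant. Taking $X'$ constant gives $\rho(r)\ge1$, and $H(X),H(X')\le H(X+X')$ gives $\rho(r)\le2$. The inequality
\begin{equation}
\label{eq:vector}
H(X+rX')\le\rho(r)H(X+X')
\end{equation}
also holds for independent, finitely supported vectors in $\Z^T$. Indeed, for a large integer $B$, the homomorphism $x\mapsto\sum_t x_tB^t$ is injective on the supports of $X+X'$ and $qX+pX'$.

On an X-channel with cross ratio $r$, two signals that arrive as $X+X'$ at the unintended receiver arrive as $X+rX'$ at the intended one. Thus $\rho(r)$ limits the ratio of useful entropy to interference entropy. Sharing each receiver in this ratio suggests the quantity
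\begin{equation*}
d(r)\triangleq\frac{2\rho(r)}{1+\rho(r)}=\frac43-\frac23\kappa(r),
\qquad\text{where}\quad
\kappa(r)\triangleq\frac{2-\rho(r)}{1+\rho(r)}.
\end{equation*}

\begin{lemma}
\label{lem:kappa}
For every $r\in\cQ$,
\begin{equation*}
\frac1{42\,h(r)}\le\kappa(r)\le\min\Big\{\frac12,\frac1{h(r)}\Big\}.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
The bound $1/2$ follows from $\rho(r)\ge1$. For $q\ge2$, let $X,X'$ be uniform on $\{0,\dots,q-1\}$. Then $qX+pX'$ determines $(X,X')$, while $H(X+X')\le h(r)$. Hence $\rho(r)\ge2-2/h(r)$, which proves the upper bound.

For the lower bound we use an inequality from \cite[Appendix~E]{wsv15} (see also \cite[Section~1.1]{mw16}), the entropic analog of a result of Bukh \cite{bukh08}. For independent discrete $X,X'$ and nonzero integers $p,q$,
\begin{equation*}
H(qX+pX')-H(X+X')\le\chi\big(2H(X+X')-H(X)-H(X')\big),
\end{equation*}
where $\chi=7\fl{\log|p|}+7\fl{\log|q|}+2$. Since $H(X)+H(X')\ge H(qX+pX')$, this gives $2-\rho(r)\ge1/(1+\chi)\ge1/(14h(r))$.
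\end{IEEEproof}

Only Corollary~\ref{cor:dof} and the explicit lower estimate for $\Delta$ use the lower bound in Lemma~\ref{lem:kappa}.

\begin{example}
Clearly $\rho(1)=d(1)=1$. Two uniform bits give $\rho(1/2)\ge4/3$, and hence $d(1/2)\ge8/7$.
\end{example}

\section{Network Model}
\label{sec:model}

\subsection{Notation}

We write $(x)^+=\max\{x,0\}$ and $\log^+x=\log\max\{x,1\}$. The symbol $O(1)$ denotes a quantity bounded in absolute value by a universal constant. Integer parts $\fl{\cdot}$ and fractional parts $\{\cdot\}$ of vectors are taken componentwise. When the block length is $T$, the symbols $\sH$ and $\sI$ denote entropy and mutual information divided by $T$, and $\|V\|\triangleq(\frac1T\sum_t\E V_t^2)^{1/2}$. The \emph{mirror image} of a statement is obtained by exchanging the indices $1$ and $2$ everywhere.

\subsection{Gaussian X-Channel}

Receiver $m\in\{1,2\}$ observes
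\begin{equation*}
y_m[t]=a_{m1}x_1[t]+a_{m2}x_2[t]+z_m[t].
\end{equation*}
The noise is i.i.d.\ standard Gaussian, each input has average power at most one, and the real matrix $\bm A=(a_{mk})$ is known to all terminals. Transmitter $k$ has an independent message $w_{mk}$ for each receiver $m$. The sum capacity is denoted by $C(\bm A)$.

We normalize $\bm A$ in two steps. First, every gain of magnitude less than one is replaced by one. By Lemma~\ref{lem:det} below, this changes $C(\bm A)$ by $O(1)$. Second, the receivers are labeled so that $|a_{11}a_{22}|\ge|a_{12}a_{21}|$. For the normalized matrix, set
\begin{equation*}
n_{mk}\triangleq\log|a_{mk}|,\qquad
n\triangleq\min_{m,k}n_{mk},\qquad
\lambda\triangleq\frac{a_{12}a_{21}}{a_{11}a_{22}},\qquad
L\triangleq\log\frac1{|\lambda|}\ge0.
\end{equation*}
From now on the entries of $\bm N=(n_{mk})$ need not be integers. We call $\lambda\in[-1,1]$ the \emph{cross ratio}.

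A channel satisfying \eqref{eq:balanced} is called \emph{balanced}. For a balanced channel, put
\begin{gather*}
\sigma\triangleq n_{11}+n_{22},\qquad K\triangleq n_{12}+n_{21},\qquad M\triangleq\max\{n_{11},n_{22}\},\\
\ell_1\triangleq n_{11}-n_{21},\qquad \ell_2\triangleq n_{22}-n_{12}.
\end{gather*}
Then $L=\sigma-K=\ell_1+\ell_2$. Also $L=(n_{11}-n_{12})+(n_{22}-n_{21})$, and all four differences are nonnegative. Therefore
\begin{equation}
\label{eq:spread}
n\le n_{mk}\le n+L\qquad\text{for all }m,k.
\end{equation}

Every channel has a balanced version. Let
\begin{equation*}
t_R\triangleq(n_{12}-n_{22})^++(n_{21}-n_{11})^+,\qquad
t_C\triangleq(n_{21}-n_{22})^++(n_{12}-n_{11})^+.
\end{equation*}
Since $L\ge0$, each sum has at most one positive term. If $t_R>0$, then one row of $\bm N$ exceeds the other by at least $t_R$ in both entries, and we divide that row of $\bm A$ by $2^{t_R}$. If $t_C>0$, we divide the stronger column by $2^{t_C}$ in the same way. Neither operation affects the other. The resulting matrix $\bm A^\circ$, with strengths $\bm N^\circ$, is balanced and has the same $\lambda$ and $n$ as $\bm A$.

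\subsection{Deterministic X-Channel}

As in \cite{adt11}, we replace noise by rounding. The following standard bound controls the resulting errors.

\begin{lemma}
\label{lem:round}
Let $V$ be a random vector in $\R^T$. If $\|V-f(U)\|\le P$ for some random variable $U$, function $f$, and $P\ge1$, then $\sH(\fl V\mid U)\le\log P+O(1)$.
\end{lemma}

We say that $U$ \emph{nearly determines} $Y$ if $\sH(Y\mid U)=O(1)$. In that case, replacing $Y$ by $U$ in a normalized entropy or mutual information decreases it by at most $O(1)$. Every assertion of this kind below is an application of Lemma~\ref{lem:round}.

A \emph{scheme} of length $T$ consists of four independent, finite-valued random variables $w_{mk}$, together with inputs $x_k\in\R^T$ that are functions of $(w_{1k},w_{2k})$ and satisfy $\|x_k\|\le1$. With $W_m\triangleq(w_{m1},w_{m2})$ and $v_m\triangleq a_{m1}x_1+a_{m2}x_2$, its \emph{value} is
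\begin{equation*}
F\triangleq\sI(W_1;\fl{v_1})+\sI(W_2;\fl{v_2}).
\end{equation*}
Let $\bar C(\bm A)$ be the supremum of $F$ over all schemes of all lengths.

\begin{lemma}
\label{lem:det}
For every real matrix, $C(\bm A)=\bar C(\bm A)+O(1)$. The value $F$ changes by $O(1)$ if each gain is changed by $O(1)$, or if the inputs are divided by a universal constant.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:det}. By the last assertion, our constructions may use inputs with $\|x_k\|=O(1)$.

\section{Main Results}
\label{sec:main}

For $r\in\cQ$, let
\begin{equation*}
\tau(r)\triangleq\log^+\big(2^n|\lambda-r|\big).
\end{equation*}
This is the number of bits above the noise level at which the weakest link can distinguish $\lambda$ from $r$. Define the \emph{penalty}
\begin{equation}
\label{eq:Delta}
\Delta(\lambda,n)\triangleq\sup_{r\in\cQ}\big(\tfrac43-d(r)\big)\big(n-3\tau(r)\big)^+
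=\sup_{r\in\cQ}2\kappa(r)\big(\tfrac n3-\tau(r)\big)^+.
\end{equation}
By Lemma~\ref{lem:kappa}, $\Delta$ lies between $\Gamma/42$ and $\Gamma$, where $\Gamma\triangleq\sup_r 2(n/3-\tau(r))^+/h(r)$ does not involve $\rho$.

\subsection{X-Channel with Symmetric $\SNR$s}

We first state the result for links of comparable strength.

\begin{theorem}
\label{thm:sym}
If $n_{mk}\le n+1$ for all $m,k$, then
\begin{equation*}
C(\bm A)=\tfrac43n-\Delta(\lambda,n)+O(1).
\end{equation*}
\end{theorem}

This is a special case of Theorem~\ref{thm:main} below. It can be read as follows. Suppose that $\lambda$ is close to $r$. The top $\tau(r)$ bits of the inputs resolve the difference $\lambda-r$, so each message can carry $\tau(r)$ bits as on a generic channel. This occupies $3\tau(r)$ levels at each receiver. The other $n-3\tau(r)$ levels behave like a channel with cross ratio exactly $r$, and each of them yields $d(r)$ bits instead of $4/3$.

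\begin{example}
If $|1-\lambda|\le2^{-2n/3}$, the formula gives $C(\bm A)=n+\log^+(2^n|1-\lambda|)+O(1)$. Up to a constant, this is the capacity with full cooperation at both ends.
\end{example}

\subsection{X-Channel with Arbitrary $\SNR$s}

For a balanced channel, define
\begin{equation}
\label{eq:D}
D(\bm N)\triangleq
\begin{cases}
\max\{M,L\}&\text{if }K\le M,\\
\sigma-\omega&\text{if }K>M,
\end{cases}
\qquad\text{where}\quad
\omega\triangleq\max\Big\{L,\frac M2,\frac K3\Big\}.
\end{equation}
This is the function $D$ of \cite{nm13} in a different form. For any other channel, define
\begin{equation*}
D(\bm N)\triangleq t_R+t_C+D(\bm N^\circ).
\end{equation*}

\begin{theorem}
\label{thm:main}
There is a universal constant $c$ such that, for every real $2\times2$ matrix $\bm A$,
\begin{equation*}
\big|C(\bm A)-D(\bm N)+\Delta(\lambda,n)\big|\le c.
\end{equation*}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. If all $n_{mk}$ lie in $[n,n+B]$ with $B\ge1$, then $D(\bm N)=4n/3+O(1)B$. This yields Theorem~\ref{thm:sym}.

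\begin{remark}
\label{rem:loose}
Let $n_{11}=n_{12}=2n$ and $n_{21}=n_{22}=n$. Then $D(\bm N)=7n/3$. Up to constants, the ten outer bounds in \cite{nm13} all admit the rates $R_{11}=R_{12}=3n/4$ and $R_{21}=R_{22}=n/2$, whose sum is $5n/2$.
\end{remark}

Our first corollary returns to the setting of \eqref{eq:nm}.

\begin{corollary}
\label{cor:outage}
Fix nonnegative integers $\bar n_{mk}$ with minimum $\bar n$, and let $a_{mk}=2^{\bar n_{mk}}h_{mk}$ with $h_{mk}\in(1,2]$. For every $\varepsilon\in(0,1]$,
\begin{equation*}
|C(\bm A)-D(\bm N)|\le\big(\log(1/\varepsilon)-\tfrac23\bar n\big)^++O(1)
\end{equation*}
for all $(h_{mk})$ outside a set of measure at most $\varepsilon$. If the $\bar n_{mk}$ are equal and $2^{-\bar n}\le\varepsilon\le1/2$, then no choice of the excluded set improves this bound by more than $O(1)$.
\end{corollary}

In particular, a universal gap to $D(\bm N)$ holds outside a set of measure $2^{-2\bar n/3}$, which is of order $\SNR^{-1/3}$ for the weakest link.

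For the second corollary, recall that an irrational $\lambda$ is a \emph{Liouville number} if, for every $j$, some fraction with $q\ge2$ satisfies $|\lambda-p/q|<q^{-j}$. Put $d(\lambda)\triangleq4/3$ for irrational $\lambda$.

\begin{corollary}
\label{cor:dof}
Let $\bm A_0$ have nonzero entries and cross ratio $\lambda\in[-1,1]$. Then
\begin{equation*}
\lim_{\SNR\to\infty}\frac{C(\sqrt{\SNR}\,\bm A_0)}{\frac12\log\SNR}=d(\lambda).
\end{equation*}
For $\lambda=p/q$, the loss $4/3-d(\lambda)$ is between $1/(63\log(2q))$ and $2/(3\log(2q))$. The difference $C(\sqrt{\SNR}\,\bm A_0)-\frac12d(\lambda)\log\SNR$ remains bounded as $\SNR\to\infty$ if and only if $\lambda$ is not a Liouville number.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}. Corollary~\ref{cor:dof} shows that any constant-gap approximation valid for all gains determines every $\rho(r)$.

\section{Proof of Theorem~\ref{thm:main}}
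\label{sec:proof}

By Lemma~\ref{lem:det}, it is enough to estimate $\bar C(\bm A)$. We begin by showing that only one fraction matters in \eqref{eq:Delta}. Call $r\in\cQ$ \emph{resonant} if
\begin{equation*}
\tau(r)+2h(r)<n/3.
\end{equation*}

\begin{lemma}
\label{lem:res}
A fraction that is not resonant contributes at most $4$ to the supremum in \eqref{eq:Delta}. At most one fraction is resonant. If $r$ is resonant, then $L\le h(r)<n/6$; if the channel is also balanced, then $K>M$ and $\omega=K/3$.
\end{lemma}

\begin{IEEEproof}
The first claim follows from $\kappa(r)\le1/h(r)$. A resonant $r=p/q$ satisfies $|\lambda-r|<2^{-2n/3}$ and $2q<2^{n/6}$. Two distinct resonant fractions would differ by more than $4\cdot2^{-n/3}$ and by less than $2\cdot2^{-2n/3}$, which is impossible. Next, $|\lambda-r|<1/(2q)$ and $|r|\ge1/q$ imply $L\le h(r)$. Finally, \eqref{eq:spread} gives $K\ge2n$ and $M<7n/6$.
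\end{IEEEproof}

\subsection{Achievability}
\label{sec:ach}

The next lemma, proved in Appendix~\ref{app:det}, reduces the problem to balanced channels.

\begin{lemma}
\label{lem:reduce}
$\bar C(\bm A)\ge t_R+t_C+\bar C(\bm A^\circ)-O(1)$.
\end{lemma}

Assume then that $\bm A$ is balanced. Let the \emph{private signal} $\pi_m$ be uniform on $\{0,\dots,\fl{2^{\ell_m}}-1\}^T$. The input $\pi_m/a_{mm}$ has amplitude at most one, both at the transmitter and at the unintended receiver. Sending only private signals therefore achieves $L-O(1)$, and using only the strongest link achieves $M-O(1)$. This settles the case $K\le M$, and we assume $K>M$ from now on.

\subsubsection{Rate Allocation}
We assign rate $g_m$ to each of two aligned signals for receiver $m$, and rate $c_m$ to an unaligned signal. The following allocation combines cases III--V of \cite{nm13}. It is verified in Appendix~\ref{app:alloc}.

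\begin{lemma}
\label{lem:alloc}
Let $g_1\triangleq(n_{21}-\omega)^+$ and $g_2\triangleq(n_{12}-\omega)^+$. There are $c_1,c_2\ge0$ with
\begin{equation}
\label{eq:sum}
c_1+c_2+2(g_1+g_2)=K-\omega
\end{equation}
such that the inequalities
\begin{align}
\Lambda_1\triangleq c_1+c_2+2g_1+g_2&\le n_{21},\label{eq:a}\\
g_1+g_2+c_2&\le e_1\triangleq K-n_{11}\label{eq:b}
\end{align}
and their mirror images hold.
\end{lemma}

Since $\omega\ge K/3$, \eqref{eq:spread} gives
\begin{equation}
\label{eq:gupper}
g_m\le n/3+2L/3.
\end{equation}

If no fraction is resonant, put $s\triangleq0$. Otherwise let $r=p/q$ be the resonant fraction, write $h$ and $\tau$ for $h(r)$ and $\tau(r)$, and put
\begin{equation*}
s\triangleq n/3-\tau-2h>0.
\end{equation*}
We will remove $s$ bits from each aligned signal and fill the freed levels with a block code. In both cases,
\begin{equation}
\label{eq:s}
s\le g_1\qquad\text{and}\qquad g_1+g_2+c_2+s\le e_1,
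\end{equation}
and the mirror images hold as well. For $s=0$ this is \eqref{eq:b}. For $s>0$, Lemma~\ref{lem:res} gives $g_m\ge(n-L)/3\ge s$ and $g_1+g_2=K/3$, so that $c_1=c_2=0$. Moreover, $e_1-K/3\ge n/3-L\ge s$. For $s>0$, \eqref{eq:gupper} also gives
\begin{equation}
\label{eq:room}
2s+g_m\le n-\tau-2h.
\end{equation}

\subsubsection{Constellation Sizes}
For an integer $Q\ge2$, let $\sep(Q)$ be the minimum of $|i+\lambda i'|$ over all nonzero $(i,i')\in\Z^2$ with $|i|,|i'|<Q$. Put $\sep(1)\triangleq1$. The function $\sep$ is nonincreasing.

\begin{lemma}
\label{lem:sizes}
There are positive integers $Q_0,\dots,Q_\nu$ with $\nu\le3$ such that
\begin{equation*}
\sum_{j=0}^\nu\log Q_j=g_1-s+O(1),\qquad
\sep(Q_0)\ge\tfrac12Q_02^{-n_{21}},\qquad
\sep(Q_j)\ge\frac1{2Q_j}\quad(j\ge1).
\end{equation*}
\end{lemma}

The proof is in Section~\ref{sec:sizes}. We use these sizes for $m=1$, and the sizes from the mirror image of the lemma for $m=2$.

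\subsubsection{The Scheme}
For $m\in\{1,2\}$, we form $u_m,u_m'\in\R^T$ by adding the following layers.
\begin{itemize}
\item \emph{One unaligned layer.} In each time slot, add $\theta i/Q$ to $u_m$, where $Q=\lceil2^{c_m}\rceil$.
\item \emph{Aligned layers}, one for each size $Q=Q_j$. In each time slot, add $\theta i/Q$ to $u_m$ and $\theta i'/Q$ to $u_m'$.
\item \emph{One block layer}, present only if $s>0$. Fix a pair $(X,X')$ as in \eqref{eq:rho}, and let $\rho'$ be its entropy ratio. Put
\begin{equation*}
\alpha\triangleq\frac{3s}{1+\rho'},\qquad
T'\triangleq\Big\lceil\frac{T\alpha}{H(X+X')}\Big\rceil,\qquad
\eta\triangleq2^{-\tau-h}.
\end{equation*}
Let $b_m,b_m'\in\Z^{T'}$ have i.i.d.\ entries distributed as $X$ and $X'$, respectively. Add $\eta\{\Phi_mb_m\}$ to $u_m$ and $\eta\{\Phi_mb_m'\}$ to $u_m'$.
\end{itemize}
The first two kinds are called \emph{scalar} layers. In them, $i$ and $i'$ are uniform on $\{0,\dots,Q-1\}$, and each layer has in each time slot its own scale $\theta$, uniform on $[1,2]$. The $T\times T'$ matrix $\Phi_m$ has i.i.d.\ entries uniform on $[0,1)$. All of these variables are independent. If $s=0$, put $\alpha\triangleq0$.

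The scales and matrices form the \emph{design} $\Theta$, which is fixed before communication. The other variables are the \emph{symbols}. We take $w_{11}$ to consist of $\pi_1$ and the symbols in $u_1$, and $w_{12}$ to consist of the symbols in $u_1'$. The variables $w_{22}$ and $w_{21}$ are the mirror images. The inputs are
\begin{equation*}
x_1\triangleq u_1+\frac{a_{12}}{a_{11}}u_2'+\frac{\pi_1}{a_{11}},\qquad
x_2\triangleq u_2+\frac{a_{21}}{a_{22}}u_1'+\frac{\pi_2}{a_{22}}.
\end{equation*}
They have amplitude $O(1)$, because $\nu\le3$ and the channel is balanced. At receiver one,
\begin{equation}
\label{eq:v1}
v_1=\frac{a_{11}}{a_{21}}\xi_1+\pi_1+\frac{a_{12}}{a_{22}}\pi_2,
\qquad
\xi_1\triangleq a_{21}(u_1+\lambda u_1')+\frac{a_{12}a_{21}}{a_{11}}(u_2+u_2').
\end{equation}
The two coefficients in $\xi_1$ have magnitudes $2^{n_{21}}$ and $2^{e_1}$.

\begin{lemma}
\label{lem:rx}
For $T$ large enough, $\sH(\fl{\xi_1}\mid\Theta)\ge\Lambda_1-O(1)$. The constant does not depend on $(X,X')$.
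\end{lemma}

This is proved in Section~\ref{sec:block}.

\subsubsection{The Sum Rate}
Fix the design. By \eqref{eq:v1}, $\fl{v_1}$ nearly determines $\fl{\xi_1}$. Given $\xi_1$ and $\pi_2$, it is a translate of $\pi_1$. Hence
\begin{equation*}
\sH(\fl{v_1})\ge\sH(\fl{\xi_1})+\ell_1-O(1).
\end{equation*}
Next, $W_1$ and $u_2+u_2'$ nearly determine $\fl{v_1}$. In $u_2+u_2'$, an aligned layer of size $Q$ takes fewer than $2Q$ values per time slot. The block layer is determined by $b_2+b_2'$ and one carry bit per time slot, since
\begin{equation*}
\{\Phi_2b_2\}+\{\Phi_2b_2'\}\equiv\Phi_2(b_2+b_2')\pmod1.
\end{equation*}
For large $T$, it follows that
\begin{equation*}
\sH(\fl{v_1}\mid W_1)\le c_2+g_2-s+\alpha+O(1).
\end{equation*}
We combine these bounds with their mirror images and average over $\Theta$. By Lemma~\ref{lem:rx} and \eqref{eq:sum}, some design has
\begin{align*}
F&\ge L+\Lambda_1+\Lambda_2-(c_1+c_2+g_1+g_2)-2(\alpha-s)-O(1)\\
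&=D(\bm N)-2(\alpha-s)-O(1).
\end{align*}
If $s=0$, we are done. Otherwise let $\rho'$ tend to $\rho(r)$. Then
\begin{equation*}
2(\alpha-s)=2s\,\frac{2-\rho'}{1+\rho'}\longrightarrow2\kappa(r)s\le\Delta(\lambda,n).
\end{equation*}
This proves the lower bound in Theorem~\ref{thm:main}.\hfill\IEEEQED

\subsection{Upper Bound}
\label{sec:upper}

Consider any scheme for $\bm A$, with value $F$. We first pass to the balanced channel. Dividing a row by $2^{t_R}$ lowers $F$ by at most $t_R+O(1)$, by Lemma~\ref{lem:round}. If $t_C>0$ and column $k$ is the one to be divided, put
\begin{equation*}
G\triangleq\fl{2^{t_C}x_k},\qquad x_k^\circ\triangleq2^{t_C}x_k-G,
\end{equation*}
and leave the other input unchanged. If $t_C=0$, put $G\triangleq0$ and leave both inputs unchanged. Let $v_m^\circ$ be the output of $\bm A^\circ$ for the new inputs. It differs from the output of the row-scaled channel by a function of $G$, and so
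\begin{equation*}
F\le t_R+\sum_m\big(\sI(W_m;G)+\sI(W_m;\fl{v_m^\circ}\mid G)\big)+O(1).
\end{equation*}
Since $W_1$ and $W_2$ are independent,
\begin{equation*}
\sI(W_1;G)+\sI(W_2;G)+\sI(W_1;W_2\mid G)=\sI(W_1,W_2;G)\le t_C+O(1).
\end{equation*}
Therefore $F\le t_R+t_C+F^\circ+O(1)$, where
\begin{equation*}
F^\circ\triangleq\sum_m\sI(W_m;\fl{v_m^\circ}\mid G)-\sI(W_1;W_2\mid G).
\end{equation*}
The subtracted term accounts for dependent messages, as in Marton's bound \cite{marton79}.

It remains to bound $F^\circ$. We drop the superscript from gains and inputs, so that the channel is balanced. In the rest of this subsection and in Appendix~\ref{app:upper}, \emph{all entropies and mutual informations are conditioned on $G$}. Given $G$, the pair $(w_{11},w_{21})$ is still independent of $(w_{12},w_{22})$.

Let $S_{mk}\triangleq\fl{a_{mk}x_k}$ and $S_m\triangleq S_{m1}+S_{m2}$. Define
\begin{align*}
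I_1&\triangleq\sI(W_1;S_1),&
J_1&\triangleq\sI(w_{11};w_{21}),&
\alpha_1&\triangleq\sH(S_1\mid W_1),\\
\gamma_1&\triangleq\sH(S_{21}\mid w_{21}),&
\beta_2&\triangleq\sH(\fl{S_{21}+\lambda S_{22}}\mid W_2),
\end{align*}
and their mirror images. With $J\triangleq J_1+J_2=\sI(W_1;W_2)$, we have $F^\circ=I_1+I_2-J+O(1)$.

\begin{lemma}
\label{lem:upper}
The following inequalities and their mirror images hold up to additive terms $O(1)$, the last one for every $r\in\cQ$:
\begin{subequations}
\begin{align}
I_1&\le n_{11}-\alpha_1,\label{eq:u1}\\
I_1-J&\le\ell_1+\beta_2,\label{eq:u2}\\
I_1-J_1&\le\gamma_1-\gamma_2+\max\{n_{12},\ell_1\},\label{eq:u3}\\
\gamma_1&\le\alpha_2,\qquad\beta_2\le\gamma_1+\alpha_2,\label{eq:u4}\\
\beta_2&\le\rho(r)\alpha_2+(2-\rho(r))(\tau(r)+L).\label{eq:u5}
\end{align}
\end{subequations}
\end{lemma}

The proof is in Appendix~\ref{app:upper}. We omit the terms $O(1)$ while combining these inequalities.

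Adding \eqref{eq:u3} to its mirror image gives
\begin{equation*}
F^\circ\le\max\{n_{12},\ell_1\}+\max\{n_{21},\ell_2\}=\max\{K,M,L\}.
\end{equation*}
If $K\le M$, this is $D(\bm N^\circ)$. There is then no resonant fraction, so $\Delta\le4$ by Lemma~\ref{lem:res}, and the proof is complete.

Assume $K>M$. Then $L<M$, and the last bound reads $F^\circ\le\sigma-L$. Moreover $\ell_2<n_{21}$, so Lemma~\ref{lem:upper} gives
\begin{align*}
I_1&\le n_{11}-\gamma_2,& I_2-J_2&\le\gamma_2-\gamma_1+n_{21},\\
I_2&\le n_{22}-\alpha_2,& I_1-J&\le\ell_1+\gamma_1+\alpha_2.
\end{align*}
Their sum yields $F^\circ\le\sigma-n_{22}/2$. Together with its mirror image, this gives $F^\circ\le\sigma-M/2$.

Now suppose that $\beta_m\le\rho\alpha_m+\psi$ for both $m$, with $1\le\rho\le2$. Add $\rho$ times \eqref{eq:u1} to \eqref{eq:u2}, and add the mirror image of the result. This gives
\begin{equation*}
(1+\rho)(I_1+I_2)-2J\le\rho\sigma+L+2\psi.
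\end{equation*}
The left-hand side is at least $(1+\rho)F^\circ$, and hence
\begin{equation}
\label{eq:key}
F^\circ\le\sigma-\frac{K-2\psi}{1+\rho}.
\end{equation}
By \eqref{eq:u4}, we may always take $\rho=2$ and $\psi=0$. Thus $F^\circ\le\sigma-K/3$, and we have shown that $F^\circ\le D(\bm N^\circ)$.

Finally, let $r$ be resonant. Then $D(\bm N^\circ)=\sigma-K/3$ by Lemma~\ref{lem:res}. Use \eqref{eq:u5} in \eqref{eq:key}, and note that $1/(1+\rho(r))=(1+\kappa(r))/3$. Since $K\ge2n$, we obtain
\begin{equation*}
F^\circ\le D(\bm N^\circ)-2\kappa(r)\big(\tfrac n3-\tau(r)\big)+2\kappa(r)L.
\end{equation*}
The last term is at most $2$, because $L\le h(r)$ and $\kappa(r)\le1/h(r)$. All other fractions contribute at most $4$ to $\Delta$. Therefore $F^\circ\le D(\bm N^\circ)-\Delta(\lambda,n)+O(1)$ in every case, which proves the upper bound in Theorem~\ref{thm:main}.\hfill\IEEEQED

\section{Mathematical Foundations for Receiver Analysis}
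\label{sec:foundations}

This section proves Lemmas~\ref{lem:sizes} and~\ref{lem:rx}, in the setting of Section~\ref{sec:ach}. The entropy of $\fl{\xi_1}$ is bounded through the probability that two independent choices of the symbols give nearly the same received signal.

\subsection{Choice of the Constellation Sizes}
\label{sec:sizes}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sizes}]
Put $g\triangleq g_1-s\ge0$, $Q\triangleq\lceil2^g\rceil$, and $\zeta\triangleq\sep(Q)$. By \eqref{eq:a}, we have $2g\le n_{21}$. If $\zeta\ge2^{g-n_{21}}$, take $\nu=0$ and $Q_0=Q$.

Assume that $\zeta<2^{g-n_{21}}$. Then $Q\ge2$, so $g>0$ and $\zeta\le1/2$. Write $\zeta=|q'\lambda-p'|$ with $p',q'$ coprime and $1\le q'<2^g$. If $p'=0$, then $\zeta=2^{-L}$ and $g>n_{21}-L$, contradicting $0<g\le(n_{21}-\omega)^+$. Thus $p'\neq0$. From $\zeta\le1/2$ we now get $|p'|\le q'$ and $q'|\lambda|\ge1/2$. In other words,
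\begin{equation*}
r'\triangleq p'/q'\in\cQ\qquad\text{and}\qquad L\le h(r').
\end{equation*}

Let $(i,i')$ be nonzero with $|i|,|i'|<q'$. Then $q'i+p'i'\neq0$, and so $|i+\lambda i'|\ge1/q'-\zeta$. Also $|i+\lambda i'|\ge\zeta$, by minimality. Hence
\begin{equation*}
\sep(q')\ge1/(2q').
\end{equation*}

Let $\nu\ge0$ be the least integer such that
\begin{equation*}
x\triangleq2^g/(2q')^\nu\le\max\{2q',\zeta2^{n_{21}}\}.
\end{equation*}
Then $x\ge1$. Take $Q_0\triangleq\lceil x/2\rceil\in[x/2,x]$ and $Q_1=\dots=Q_\nu\triangleq q'$. If $x\le\zeta2^{n_{21}}$, then $\sep(Q_0)\ge\zeta\ge Q_02^{-n_{21}}$. If $x\le2q'$, then $Q_0\le q'$ and $Q_0q'\le2^{2g}\le2^{n_{21}}$, so that $\sep(Q_0)\ge1/(2q')\ge\frac12Q_02^{-n_{21}}$. Furthermore, $g-\nu-1\le\sum_j\log Q_j\le g$.

It remains to bound $\nu$. We have $\max\{1,\zeta2^{n_{21}}\}\ge2^{\tau(r')}$. If $\nu\ge1$, its minimality and \eqref{eq:gupper} therefore give
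\begin{equation*}
(\nu-1)h(r')<g-\tau(r')\le h(r')+\big(n/3-s-\tau(r')\big).
\end{equation*}
If $r'$ is not resonant, the last bracket is at most $2h(r')$. If $r'$ is resonant, then $r'=r$ by Lemma~\ref{lem:res}, and the bracket equals $2h(r')$. Hence $\nu\le3$.
\end{IEEEproof}

\subsection{Scalar Layers}

Fix a time slot. Each scalar layer contributes a term $\theta V$ to $\xi_1$, where $V$ is a function of the symbols of that layer. Let $\tilde V$ be an independent copy of $V$, and let $E$ be the sum of $\theta(V-\tilde V)$ over all scalar layers. Probabilities are taken over both symbols and scales.

\begin{lemma}
\label{lem:scalar}
There is an event $\cG$, depending only on the scalar symbols in this time slot, such that for all $x\in\R$,
\begin{subequations}
\begin{align}
\Pp(|E-x|\le1,\ \cG^c)&\le O(1)\,2^{-\Lambda_1},\label{eq:s1}\\
\Pp(\cG)&\le O(1)\,2^{-\Lambda_1+2s+g_1},\label{eq:s2}\\
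\Pp(|E-x|\le1,\ \cG)&\le O(1)\,2^{-\Lambda_1+3s}.\label{eq:s3}
\end{align}
\end{subequations}
\end{lemma}

\begin{IEEEproof}
Say that a layer has \emph{top} $a$ and \emph{length} $l$ if $V$ falls in each closed interval of length $y$ with probability at most $2(2^{-a}y+2^{-l})$. Call the layer \emph{quiet} if $|V-\tilde V|<2^{a-l}$. Then
\begin{equation}
\label{eq:quiet}
\Pp(\text{quiet})\le6\cdot2^{-l}.
\end{equation}
Given $V-\tilde V=\delta\ne0$, the variable $\theta\delta$ has density $1/|\delta|$ between $\delta$ and $2\delta$. Restricted to the event that the layer is not quiet, the law of $\theta(V-\tilde V)$ therefore has a density, whose value at $x\neq0$ is at most
\begin{equation}
\label{eq:density}
\frac2{|x|}\,\Pp\big(2^{a-l}\le|V-\tilde V|\le|x|\big)\le12\cdot2^{-a}.
\end{equation}

The layers with $m=1$ have top $n_{21}$, and their lengths are as follows. The unaligned layer has length $c_1$. An aligned layer has $V=a_{21}(i+\lambda i')/Q_j$. Conditioning on $i'$ shows that the layer of size $Q_0$ has length $\log Q_0$. For $j\ge1$, Lemma~\ref{lem:sizes} shows that $V$ takes $Q_j^2$ equally likely values at distances at least $2^{n_{21}}/(2Q_j^2)$. Such a layer has length $2\log Q_j$. These lengths sum to
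\begin{equation*}
c_1+2(g_1-s)-\log Q_0+O(1)\ \ge\ c_1+g_1-s-O(1).
\end{equation*}
The layers with $m=2$ have top $e_1$. The unaligned one has length $c_2$, and conditioning on $i'$ shows that an aligned one of size $Q$ has length $\log Q$. These lengths sum to $c_2+g_2-s+O(1)$.

Let $\cG$ be the event that all layers are quiet. The layers are independent, and there are at most ten of them. Their total length is $\Lambda_1-3s-\log Q_0+O(1)$, and $\log Q_0\le g_1-s+O(1)$. Hence \eqref{eq:quiet} gives \eqref{eq:s2}.

For \eqref{eq:s1}, suppose first that a given layer with $m=1$ is not quiet. Conditioning on the other layers and using \eqref{eq:density}, we bound its contribution by $O(1)2^{-n_{21}}$. This suffices by \eqref{eq:a}. Suppose next that all layers with $m=1$ are quiet, while a given layer with $m=2$ is not. By \eqref{eq:quiet} and \eqref{eq:density}, the contribution is at most $O(1)2^{-(c_1+g_1-s)}2^{-e_1}$. This suffices by \eqref{eq:s}.

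For \eqref{eq:s3}, consider the layer of size $Q_0$ with $m=1$. By Lemma~\ref{lem:sizes}, its variable $V$ takes $Q_0^2$ equally likely values at distances at least $1/2$. Conditioned on $\theta$, on $\tilde V$, and on all other layers, the event $|E-x|\le1$ thus has probability at most $5Q_0^{-2}$. By \eqref{eq:quiet}, all other layers are quiet with probability at most $O(1)2^{-\Lambda_1+3s}Q_0^2$. The product of the two bounds gives \eqref{eq:s3}.
\end{IEEEproof}

\subsection{Block Layers}
\label{sec:block}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rx}]
Let $\tilde\xi_1$ be formed from the same design as $\xi_1$ and from an independent copy of all symbols. Write $\bm b=(b_1,b_1',b_2,b_2')$ for the block symbols of $\xi_1$, and $\tilde{\bm b}$ for their copy. Let $\mathcal C$ be the event $\fl{\xi_1}=\fl{\tilde\xi_1}$. By Jensen's inequality,
\begin{equation}
\label{eq:jensen}
H(\fl{\xi_1}\mid\Theta)
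=\E\big[-\log\Pp(\mathcal C\mid\Theta,\text{symbols of }\xi_1)\big]
\ge\E\big[-\log\Pp(\mathcal C\mid\bm b)\big].
\end{equation}

In time slot $t$, the difference $\xi_1-\tilde\xi_1$ equals $E_t+B_t$, where $E_t$ comes from the scalar layers and $B_t$ from the block layers. The event $\mathcal C$ implies $|E_t+B_t|\le1$ for all $t$. Given $(\bm b,\tilde{\bm b})$, the variable $B_t$ depends only on row $t$ of $\Phi_1$ and $\Phi_2$. All the variables $E_t$ and $B_t$ are then independent. By \eqref{eq:s1} and \eqref{eq:s3},
\begin{equation}
\label{eq:always}
\Pp\big(|E_t+B_t|\le1\mid\bm b,\tilde{\bm b}\big)\le O(1)\,2^{-\Lambda_1+3s}.
\end{equation}
For $s=0$, there are no block layers, and \eqref{eq:jensen} and \eqref{eq:always} prove the lemma.

Let $s>0$, and put
\begin{equation*}
f(\bm b)\triangleq(qb_1+pb_1',\ b_2+b_2').
\end{equation*}
We claim that, if $f(\bm b)\ne f(\tilde{\bm b})$, then for all $x$,
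\begin{equation}
\label{eq:hash}
\Pp\big(|B_t-x|\le1\mid\bm b,\tilde{\bm b}\big)\le4\cdot2^{-(n-\tau-2h)}\le4\cdot2^{-2s-g_1}.
\end{equation}
The second inequality is \eqref{eq:room}. For the first, note that the two block layers contribute independent terms to $B_t$, so it suffices to treat one of them. A row of $\Phi_m$ times a nonzero integer vector is uniform modulo one. A variable that is uniform modulo one falls in an interval of length $y$ with probability at most $y$.

If the second components of $f$ differ, the layer with $m=2$ contributes $\pm2^{e_1}\eta Y$, where $Y$ is uniform modulo one. Since $e_1\ge n-L\ge n-h$, we have $2^{e_1}\eta\ge2^{n-\tau-2h}$, and the claim follows.

If the first components differ, we write the contribution of the layer with $m=1$ to $\xi_1$ as
\begin{equation*}
\frac{a_{21}\eta}{q}\big(q\{\Phi_1b_1\}+p\{\Phi_1b_1'\}\big)+a_{21}\eta(\lambda-r)\{\Phi_1b_1'\}.
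\end{equation*}
The bracket is congruent to $\Phi_1(qb_1+pb_1')$ modulo one. Also $|a_{21}\eta(\lambda-r)|\le2^{L-h}\le1$. The contribution to $B_t$ is therefore within one of $(a_{21}\eta/q)Y$, where $Y$ is uniform modulo one. Since $|a_{21}|\eta/q\ge2^{n-\tau-2h}$, the claim follows again.

Use \eqref{eq:s1} on $\cG^c$, and use \eqref{eq:s2} and \eqref{eq:hash} on $\cG$. This shows that the right-hand side of \eqref{eq:always} improves to $O(1)2^{-\Lambda_1}$ whenever $f(\bm b)\ne f(\tilde{\bm b})$. With $P(\bm b)\triangleq\Pp(f(\tilde{\bm b})=f(\bm b)\mid\bm b)$, we conclude that
\begin{equation*}
\Pp(\mathcal C\mid\bm b)\le2^{-T(\Lambda_1-O(1))}\big(1+2^{3sT}P(\bm b)\big).
\end{equation*}
Substituting this into \eqref{eq:jensen} gives
\begin{equation*}
\sH(\fl{\xi_1}\mid\Theta)\ge\Lambda_1-O(1)-\E\Big(3s+\frac1T\log P(\bm b)\Big)^+.
\end{equation*}
The variable $-\log P(\bm b)$ is a sum of $T'$ bounded i.i.d.\ terms, each with mean $H(qX+pX')+H(X+X')$. By the law of large numbers, $-\frac1T\log P(\bm b)$ converges in mean to $(1+\rho')\alpha=3s$. The last term therefore vanishes as $T\to\infty$.
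\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

The sum capacity of the real Gaussian X-channel is determined, up to a universal constant, by the link strengths and by at most one rational approximation of the cross ratio. No outage set and no ordering of the links is needed.

Several questions remain. We know $\rho(r)$ exactly only for $r=1$. Its other values are sharp constants in entropy inequalities for sums, and related constants are discussed as open problems in \cite{mw16}. By Corollary~\ref{cor:dof}, finding them is equivalent to finding the degrees-of-freedom at rational cross ratios. We have not computed the constant $c$ in Theorem~\ref{thm:main}. We have also treated only the sum rate, and only with gains known at all terminals, whereas \cite{nm13} analyzes mismatched decoders as well.

\appendices

\section{Proofs of Lemmas~\ref{lem:round}, \ref{lem:det}, and~\ref{lem:reduce}}
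\label{app:det}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:round}]
The integer vector $Y=\fl V-\fl{f(U)}$ satisfies $\|Y\|\le P+1$. An integer random variable with second moment $P_t$ has entropy at most $\frac12\log(2\pi e(P_t+1/12))$. Sum this bound over the coordinates and use concavity.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:det}]
If each gain changes by $O(1)$, then the old and new versions of $\fl{v_m}$ nearly determine each other. The same is true if the inputs are divided by a universal constant. This proves the second assertion.

Let $y_m=v_m+z_m$. Then $y_m$ nearly determines $\fl{v_m}$, so $\sI(W_m;\fl{v_m})\le\sI(W_m;y_m)+O(1)$. Conversely,
\begin{equation*}
\sI(W_m;y_m)\le\sI(W_m;\fl{v_m})+\sI(v_m;y_m\mid\fl{v_m})\le\sI(W_m;\fl{v_m})+\tfrac12,
\end{equation*}
because the fractional part of $v_m$ has power at most one. Fano's inequality now gives $C\le\bar C+O(1)$.

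For the reverse inequality, take a scheme and halve its inputs to leave room in the power constraint. Regard $T$ time slots as one symbol, and draw four independent i.i.d.\ codebooks according to the laws of the $w_{mk}$. Treating the two unwanted codewords as noise, receiver $m$ sees a memoryless multiple-access channel with independent inputs $w_{m1}$ and $w_{m2}$. It can therefore decode at any sum rate below $\sI(W_m;y_m)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:reduce}]
Let $\bm A'$ be obtained from $\bm A$ by dividing one row or one column by $2^t$, and suppose that this row or column is still entrywise at least as large in magnitude as the other. It suffices to prove $\bar C(\bm A)\ge t+\bar C(\bm A')-O(1)$ and to apply this twice. By symmetry, we may assume that the row or column has index one.

Take a scheme for $\bm A'$, with inputs $x_k$ and outputs $v_m'$. Append to $w_{11}$ an independent vector $\pi$, uniform on $\{0,\dots,\fl{2^t}-1\}^T$.

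In the case of a row, transmitter $k$ sends $\fl{a_{1k}'x_k}/a_{1k}'$, and transmitter one adds $\pi/a_{11}$. Since $|a_{1k}'|\ge|a_{2k}|\ge1$, this changes the inputs and the output at receiver two by $O(1)$ in each coordinate. At receiver one, the output is $2^tS+\pi$, where $S=\fl{a_{11}'x_1}+\fl{a_{12}'x_2}$. Its integer part determines $S$ and $\pi$, and $S$ nearly determines $\fl{v_1'}$.

In the case of a column, transmitter one sends $2^{-t}(\pi+x_1)$, and transmitter two sends $x_2$. Then $v_m=a_{m1}'\pi+v_m'$, with $\|v_m'\|\le2|a_{m1}'|$ and $|a_{m1}'|\ge1$. Thus $\fl{v_m}$ nearly determines $\pi$, and hence also $\fl{v_m'}$.

In both cases the value increases by at least $\sH(\pi)-O(1)\ge t-O(1)$.
\end{IEEEproof}

\section{Verification of the Rate Allocation}
\label{app:alloc}

We prove Lemma~\ref{lem:alloc}. Put $g_\Sigma\triangleq g_1+g_2$. This is one of the numbers
\begin{equation*}
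0,\qquad n_{21}-\omega,\qquad n_{12}-\omega,\qquad K-2\omega.
\end{equation*}
We claim that
\begin{equation}
\label{eq:feas}
g_\Sigma\le K-M\qquad\text{and}\qquad2g_\Sigma\le K-\omega.
\end{equation}
For $g_\Sigma=0$, this follows from $K>M$ and $\omega\le K$. For $g_\Sigma=n_{21}-\omega$, it follows from $\omega\ge L\ge M-n_{12}\ge n_{21}-n_{12}$, where we used \eqref{eq:spread}. The third value is the mirror image of the second. For $g_\Sigma=K-2\omega$, the two claims read $\omega\ge M/2$ and $\omega\ge K/3$.

Condition \eqref{eq:b} and its mirror image ask for
\begin{equation*}
0\le c_2\le K-n_{11}-g_\Sigma,\qquad0\le c_1\le K-n_{22}-g_\Sigma.
\end{equation*}
By \eqref{eq:feas}, both intervals are nonempty, so $c_1+c_2$ can take any value in $[0,K-L-2g_\Sigma]$. This range contains $K-\omega-2g_\Sigma$, by \eqref{eq:feas} and $\omega\ge L$. Hence \eqref{eq:sum} can be met. Finally, \eqref{eq:sum} gives $\Lambda_1=K-\omega-g_2\le n_{21}$, which is \eqref{eq:a}.\hfill\IEEEQED

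\section{Proof of Lemma~\ref{lem:upper} in Section~\ref{sec:upper}}
\label{app:upper}

Recall that everything is conditioned on $G$. Given $W_1$ or $W_2$ in addition, the two inputs remain independent.

Since $n_{11}\ge n_{12}$, Lemma~\ref{lem:round} gives $\sH(S_1)\le n_{11}+O(1)$. This proves \eqref{eq:u1}.

For \eqref{eq:u2}, we have $I_1\le\sI(W_1;S_1,W_2)\le J+\sH(S_1\mid W_2)$. Moreover,
\begin{equation*}
v_1=\frac{a_{11}}{a_{21}}\,(a_{21}x_1+\lambda a_{22}x_2).
\end{equation*}
Thus $\fl{S_{21}+\lambda S_{22}}$ predicts $S_1$ with error $O(1)2^{\ell_1}$. By Lemma~\ref{lem:round}, $\sH(S_1\mid W_2)\le\ell_1+\beta_2+O(1)$.

For \eqref{eq:u3}, reveal $w_{21}$ and $S_{21}$ to receiver one:
\begin{align*}
I_1&\le\sI(W_1;w_{21})+\sI(W_1;S_{21}\mid w_{21})+\sI(W_1;S_1\mid S_{21},w_{21})\\
&\le J_1+\gamma_1+\sH(S_1\mid S_{21})-\sH(S_1\mid W_1,w_{21},S_{21}).
\end{align*}
The last entropy equals $\gamma_2$, because $W_1$ and $w_{21}$ determine $x_1$. Also, $\|S_1-(a_{11}/a_{21})S_{21}\|\le O(1)2^{\max\{n_{12},\ell_1\}}$. Another application of Lemma~\ref{lem:round} proves \eqref{eq:u3}.

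Conditional independence gives $\sH(S_{2k}\mid W_2)\le\alpha_2$ for both $k$, as well as $\sH(S_{21}\mid W_2)=\gamma_1$. Since $\beta_2\le\sH(S_{21}\mid W_2)+\sH(S_{22}\mid W_2)$, this proves \eqref{eq:u4}.

We turn to \eqref{eq:u5}. Here we condition all entropies on $W_2$ as well, and we write $\rho=\rho(r)$. Put
\begin{equation*}
\tau'\triangleq\log^+\big(2^{n_{22}}|\lambda-r|\big),\qquad
B\triangleq2^{n_{22}-\tau'},\qquad
U_k\triangleq\fl{S_{2k}/B}.
\end{equation*}
Then $|\lambda-r|B\le1$, and $\tau'\le\tau(r)+L$ by \eqref{eq:spread}. Let $\bar H\triangleq\frac12(\sH(U_1)+\sH(U_2))$. Since $n_{21}\le n_{22}$, Lemma~\ref{lem:round} gives $\bar H\le\tau'+O(1)$.

In each coordinate, $S_{21}+\lambda S_{22}$ is within one of $S_{21}+rS_{22}+(\lambda-r)BU_2$. Given $(U_1,U_2)$, the integer vectors $S_{21}$ and $S_{22}$ are still independent, so \eqref{eq:vector} applies. Therefore
\begin{align*}
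\beta_2&\le2\bar H+\sH(S_{21}+rS_{22}\mid U_1,U_2)+O(1)\\
&\le2\bar H+\rho\,\sH(S_2\mid U_1,U_2)+O(1).
\end{align*}
On the other hand, $S_2$ determines each coordinate of $U_1+U_2$ up to two possibilities. Hence
\begin{equation*}
\alpha_2+1\ge\sH(U_1+U_2)+\sH(S_2\mid U_1,U_2)\ge\bar H+\sH(S_2\mid U_1,U_2),
\end{equation*}
where the last step uses the independence of $U_1$ and $U_2$. Together these bounds give $\beta_2\le\rho\alpha_2+(2-\rho)\bar H+O(1)$, which proves \eqref{eq:u5}.\hfill\IEEEQED

\section{Proofs of Corollaries~\ref{cor:outage} and~\ref{cor:dof}}
\label{app:cor}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:outage}]
Let $\gamma\ge6$, and suppose that $\Delta(\lambda,n)>\gamma$. Then some $r=p/q\in\cQ$ satisfies $\tau(r)<n/3-\gamma/(2\kappa(r))$. By Lemma~\ref{lem:kappa},
\begin{equation*}
|\lambda-r|<\epsilon_q\triangleq2^{-2\bar n/3}\min\{2^{-\gamma},(2q)^{-\gamma/2}\}.
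\end{equation*}
In particular, $|\lambda-r|<1/(2q)$, and so $|r|\le2|\lambda|$.

Let $(h_{mk})$ be uniformly distributed, and put $\lambda_0\triangleq2^{-|\bar n_{11}+\bar n_{22}-\bar n_{12}-\bar n_{21}|}$. Then $\lambda\in[\lambda_0/4,4\lambda_0]$. The density of $\log\lambda$ is $O(1)$, so that of $\lambda$ is $O(1)/\lambda_0$. For each $q$, at most $16q\lambda_0$ nonzero numerators can occur. Hence
\begin{equation*}
\Pp(\Delta>\gamma)\le O(1)\sum_{q\ge1}q\,\epsilon_q\le O(1)\,2^{-2\bar n/3-\gamma}.
\end{equation*}
Here we used $(2q)^{-\gamma/2}\le2^{6-\gamma}(2q)^{-3}$ for $q\ge2$. Choosing $\gamma=(\log(1/\varepsilon)-2\bar n/3)^++O(1)$ and applying Theorem~\ref{thm:main} proves the first assertion.

Now let the $\bar n_{mk}$ be equal. The density of $h_{12}h_{21}/(h_{11}h_{22})$ is bounded below near $1$. For $0<y\le1$, the set $\{|\lambda-1|\le y\}$ therefore has measure at least $c'y$, for a universal $c'>0$. On this set, the fraction $r=1$ gives
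\begin{equation*}
\Delta\ge\min\{n/3,\ \log(1/y)-2n/3\}.
\end{equation*}
If $2\varepsilon\le c'$, take $y=2\varepsilon/c'$. Then no set of measure $\varepsilon$ covers this set, and $\Delta\ge\log(1/\varepsilon)-2\bar n/3-O(1)$ on it, because $\varepsilon\ge2^{-\bar n}$. If $2\varepsilon>c'$, the bound in the corollary is already $O(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:dof}]
Up to terms bounded in terms of $\bm A_0$, we have $n=\frac12\log\SNR$ and $D(\bm N)=4n/3$. By Theorem~\ref{thm:main}, it suffices to study $\Delta(\lambda,n)$ for fixed $\lambda$.

If $\lambda$ is rational, then it is resonant for large $n$. By Lemma~\ref{lem:res}, $\Delta=(4/3-d(\lambda))n+O(1)$. This gives both the limit and the boundedness, and Lemma~\ref{lem:kappa} gives the estimate of the loss.

Let $\lambda$ be irrational. For any $q_0$, the fractions with $q\le q_0$ contribute nothing to \eqref{eq:Delta} once $n$ is large. The others contribute at most $2n/(3\log(2q_0))$. Hence $\Delta/n\to0$.

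For a fixed $r$, the maximum of $(n-3\tau(r))^+$ over $n\ge0$ is $\log^+(1/|\lambda-r|)$. By Lemma~\ref{lem:kappa}, $\sup_n\Delta(\lambda,n)$ is therefore within a constant factor of
\begin{equation*}
\sup_{p/q\in\cQ}\frac{\log^+(1/|\lambda-p/q|)}{\log(2q)}.
\end{equation*}
This supremum is finite exactly when $\lambda$ is not a Liouville number. Since $\Delta\le n/3$, an infinite supremum forces $\Delta$ to be unbounded as $n\to\infty$.
\end{IEEEproof}

\end{document}
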